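# Rigorous bounds on sub-diffusive transport in interacting quasi-periodic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization has suggested that interacting spinless fermions in the potential $h\cos\theta_j/(1-\beta\cos\theta_j)$ transport charge sub-diffusively. We prove transport bounds for this chain at arbitrary interaction and filling, uniformly in the system size. At $|\beta|=1$ the infinite temperature conductivity of the isolated chain, broadened over a width $\eta$, is $O(\eta^{1/5})$, and no initial state transfers more than $O(\tau^{1/3})$ particles across a bond in a time $\tau$. Fick's law fails for all $|\beta|\ge1$. Throughout this range, a non-perturbative golden rule inequality gives power law sub-diffusion after a generic, arbitrarily small change of the potential. With dephasing of any strength we obtain matching upper and lower bounds for every $\beta$. The zero frequency limit of the isolated chain at fixed $|\beta|<1$ remains open.

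## I. Introduction

Disorder can stop a quantum particle from diffusing [1], and many body localization (MBL) is the counterpart of this effect in interacting systems [2]. Between diffusion and localization lies sub-diffusion. Charge then spreads over a distance $\tau^{1/z}$ in a time $\tau$, with $z>2$, and the conductivity vanishes as $\sigma(\omega)\sim\omega^{1-2/z}$. In random chains this is attributed to rare insulating (Griffiths) regions [3]. A quasi-periodic potential has no such statistical fluctuations, and numerical work on the interacting Aubry-André chain has reported both sub-diffusion [4] and diffusion [5].

The generalized Aubry-André chain, with the hopping set to one, is

$$
H=-\sum_j\big(c^\dagger_{j+1}c_j+{\rm h.c.}\big)+\sum_j h_jn_j+V\sum_jn_jn_{j+1},
$$
$$
h_j=\frac{h\cos\theta_j}{1-\beta\cos\theta_j},\qquad \theta_j=2\pi\alpha j+\phi. \tag{1}
$$

At $V=0$ and $|\beta|<1$, a mobility edge separates localized states from extended ones [6]. For $|\beta|\ge1$ the potential is unbounded, and the edge separates localized states from critical ones [7]. With interactions, a non-ergodic extended phase has been proposed [8]. Ghosh, Gidugu and Mukerjee [9] computed the Kubo conductivity for up to 24 sites. They found evidence of sub-diffusion and attributed it to that phase, which has since been argued to be a prethermal regime [10]. Very recently, Thomas, Banerjee and Mishra [11] found sub-diffusion for a single dephased particle in a potential with the same poles, using a classical rate equation and simulations. They left the interacting case open.

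The rigorous results that we know of for interacting chains rely on randomness. They concern sparse interactions [12], strong disorder [13], and MBL under a level statistics assumption or with singular random couplings [14]. The closest to our setting is Baldwin's bound for heavy-tailed random fields [15], which turns a strong field into a weak link, as did Ref. [16]. For tails like those of Eq. (1), its analogue would give $z\ge2$ at $|\beta|=1$ and $z\ge1$ at $|\beta|>1$. Neither is sub-diffusive.

Here we establish sub-diffusion in the deterministic chain, with no restriction on $V$, on $h\neq0$ or on the filling $\nu$. The results, expressed through $z$, are as follows.

| Setting | $\lvert\beta\rvert=1$ | $\lvert\beta\rvert>1$ |
|---|---|---|
| Isolated, Kubo conductivity (Theorem 1) | $z\ge5/2$ | no claim |
| Isolated, any initial state (Theorem 3) | $z\ge3$ | $z\ge2$ |
| Isolated, generic small perturbation (Theorem 4) | $z\ge9/2$ | $z\ge5/2$ |
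| Dephasing of any strength (Theorem 5) | $z=5$ | $z=3$ |

Theorem 2 bounds the stationary current between reservoirs. For $|\beta|<1$ we obtain a sub-diffusive window that grows as $|\beta|\to1$, and we prove diffusion at any nonzero dephasing. Ref. [9] does not state its value of $\beta$, but the mobility edge it describes is that of the bounded range. We do not determine the asymptotic behavior of the isolated chain in that range.

## II. Conductivity calculations

We take $\alpha$ to have bounded continued fraction coefficients, as the golden mean does. The offset $\phi$ is arbitrary, provided that no $h_j$ is infinite. The constants $c,C>0$ may depend on $\alpha,h,V$, and on $\beta$ only when $|\beta|>1$. They never depend on $\phi$ or on the length $L$. We set

$$
\epsilon=\max(1-|\beta|,0),\qquad p=\begin{cases}2,&|\beta|\le1,\\ 1,&|\beta|>1.\end{cases}
$$

We work in the space of $\nu L$ particles, of dimension $Z$. For Hermitian operators, write $\langle X\rangle={\rm Tr}X/Z$, $(X,Y)=\langle XY\rangle$ and $\|X\|_2^2=(X,X)$. The operator norm is $\|X\|$. Define

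$$
K_{ij}=c_i^\dagger c_j+c_j^\dagger c_i,\qquad J_{ij}=i(c_j^\dagger c_i-c_i^\dagger c_j),
$$

and let $K_j=K_{j,j+1}$, $J_j=J_{j,j+1}$. The total current on a ring is $J=\sum_jJ_j$.

It is convenient to allow for dephasing at a rate $\gamma\ge0$ from the start. Observables then evolve with the generator $\mathcal A-\gamma\mathcal D$, where

$$
\mathcal AX=i[H,X],\qquad \mathcal DX=\tfrac12\sum_j[n_j,[n_j,X]].
$$

Here $\mathcal A$ is antisymmetric, and $\mathcal D$ is symmetric and nonnegative. The infinite temperature conductivity at broadening $\eta>0$ is

$$
T\sigma_\eta=\frac1L\big(J,(\eta+\gamma\mathcal D-\mathcal A)^{-1}J\big). \tag{2}
$$

For the isolated chain, $\gamma=0$, this is the Kubo formula with the Lorentzian broadening used in Ref. [9]:

$$
T\sigma_\eta=\frac1{ZL}\sum_{m,n}|\langle m|J|n\rangle|^2\frac{\eta}{\eta^2+(E_n-E_m)^2}.
$$

We set $\gamma=0$ in all results before Sec. V.

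*Barriers.* The map $(\beta,h,\phi)\to(-\beta,-h,\phi+\pi)$ preserves $h_j$, so in the proofs we take $\beta\ge0$. Let $d_j$ be the distance on the circle from $\theta_j$ to $0$ if $\beta\le1$, and to the pair $\pm\theta_*=\pm\arccos(1/\beta)$ if $\beta>1$. Put $\delta_j=h_{j+1}-h_j$ and $\ell_*=\epsilon^{-1/2}$, which is infinite when $\epsilon=0$.

**Lemma 1.** *We have $|h_j|\le C/(d_j^{\,p}+\epsilon)$. There is a constant $\ell_0$ such that, for every integer $\ell$ with $\ell_0\le\ell\le\ell_*$, any $\ell$ consecutive bonds contain a bond $b$ with $|\delta_b|\ge c\ell^p$.*

*Proof.* Let $m/q$ be the last convergent of $\alpha$ with $q\le\ell$. Then $q\ge c\ell$ and $|\alpha-m/q|<q^{-2}$. Any $q$ consecutive phases therefore lie within $2\pi/q$ of the vertices of a regular $q$-gon. Hence any $\ell$ consecutive phases come within $C/\ell$ of every point of the circle.

For $\beta\le1$, the denominator $1-\beta\cos\theta=\epsilon+2\beta\sin^2(\theta/2)$ is comparable to $\epsilon+\theta^2$ on $[-\pi,\pi]$, uniformly in $\beta$. This gives the first claim. Choose $b$ with $d_b\le C/\ell$. For $\ell_0\le\ell\le\ell_*$ we get $|h_b|\ge c\ell^2$. Since $\theta_{b+1}$ stays away from $0$, we also have $|h_{b+1}|\le C$.

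For $\beta>1$, the potential has simple poles with opposite residues at $\pm\theta_*$, which gives the first claim. As a function of $\theta_b$, the difference $\delta_b$ has a simple pole at $\theta_*$. Indeed, $h_{b+1}$ is either regular there or has the residue opposite to that of $h_b$. Choose $\theta_b$ within $C/\ell$ of $\theta_*$. ∎

We call such a bond a barrier.

*Equations of motion.* Direct commutation gives

$$
\mathcal An_j=J_{j-1}-J_j, \tag{3}
$$
$$
\mathcal AK_j=\delta_jJ_j+B_j, \tag{4}
$$
$$
\mathcal AJ_j=2(n_j-n_{j+1})-\delta_jK_j+B_j', \tag{5}
$$

where

$$
B_j=V(n_{j+2}-n_{j-1})J_j+J_{j-1,j+1}-J_{j,j+2},
$$
$$
B_j'=-V(n_{j+2}-n_{j-1})K_j-K_{j-1,j+1}+K_{j,j+2}.
$$

On an open chain, terms beyond the ends are omitted. Both $B_j$ and $B_j'$ have norm at most $2+|V|$, whatever the potential.

Every nonzero matrix element of $K_j,J_j,B_j,B_j'$ in the occupation basis moves exactly one particle. We call such operators hop operators. They are orthogonal to diagonal operators, and two of them with disjoint supports are orthogonal to each other. For hop operators $O_j$ supported on $j-1,\dots,j+2$, and for real $f_j$, we have

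$$
\Big\|\sum_jO_j\Big\|_2^2\le7\sum_j\|O_j\|^2,\qquad
\Big\|\sum_jf_j(n_j-\nu)\Big\|_2^2\le\sum_jf_j^2. \tag{6}
$$

The second bound holds because the covariance matrix of the $n_j$ is $\nu(1-\nu)L/(L-1)$ times a projector.

*Variational bounds.* Let $S=\eta+\gamma\mathcal D$ and $\|X\|_\pm^2=(X,S^{\pm1}X)$. Then $S$ acts as $\eta$ on diagonal operators and as $\Gamma=\eta+\gamma$ on hop operators. The following resolvent bounds are of a type familiar from stochastic lattice gases [17].

**Lemma 2.** *If $J=\mathcal AX+R$ with $(X,J)=0$, and $Y\neq0$, then*

$$
\frac{(J,Y)^2}{(\|Y\|_++\|\mathcal AY\|_-)^2}\le LT\sigma_\eta\le(\|X\|_++\|R\|_-)^2 .
$$

*Proof.* Put $\Psi=(S-\mathcal A)^{-1}J$. By antisymmetry of $\mathcal A$, we have $LT\sigma_\eta=(J,\Psi)=\|\Psi\|_+^2$, and

$$
(J,\Psi)=(R,\Psi)-(X,S\Psi),\qquad (J,Y)=(\Psi,SY)+(\Psi,\mathcal AY).
$$

Apply the Cauchy–Schwarz inequality to each term. ∎

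### A. Low frequency conductivity

**Theorem 1.** *For $|\beta|\le1$, $0<\eta\le1$ and $L>\eta^{-2/5}$, the isolated chain satisfies*

$$
T\sigma_\eta\le C\big(\eta^{1/5}+\epsilon^{3/2}/\eta\big). \tag{7}
$$

*Proof.* We keep $\gamma$ and $p$ general, for use in Sec. V. Let $\ell_0\le\ell\le\ell_*$ and $\ell<L$. Split the bonds $1,\dots,L-1$ into consecutive groups of $\ell$, discarding a remainder, and choose a barrier $b_i$ in each group. The gaps $\ell_i=b_{i+1}-b_i$ around the ring are at most $3\ell$, so $\sum_i\ell_i^2\le3\ell L$.

We first move all currents onto the barriers, in the spirit of Ref. [12]. By Eq. (3),

$$
J=\sum_i\ell_iJ_{b_i}+\mathcal AF,\qquad
F=-\sum_i\sum_{b_i<j\le b_{i+1}}(b_{i+1}-j)(n_j-\nu).
$$

Equation (4) then gives $J=\mathcal AX+R$, with

$$
X=F+\sum_i\frac{\ell_i}{\delta_{b_i}}K_{b_i},\qquad
R=-\sum_i\frac{\ell_i}{\delta_{b_i}}B_{b_i}.
$$

In the occupation basis $X$ is real and $J$ is imaginary, so $(X,J)=0$. By Eq. (6) and Lemma 1,

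$$
\|F\|_2^2\le9L\ell^2,\qquad \|X-F\|_2^2+\|R\|_2^2\le CL\ell^{1-2p}.
$$

Lemma 2 now yields

$$
T\sigma_\eta\le C\big[\eta\ell^2+(\Gamma+\Gamma^{-1})\ell^{1-2p}\big]. \tag{8}
$$

This also holds for $1\le\ell<\ell_0$, by taking $X=0$ and $R=J$. Finally, set $\Gamma=\eta$, $p=2$ and $\ell=\lfloor\min(\eta^{-2/5},\ell_*)\rfloor$. ∎

The Lorentzian is at least $1/(2\pi\eta)$ on $[-\eta,\eta]$. At $|\beta|=1$ the unbroadened conductivity therefore obeys

$$
\frac1{2\eta}\int_{-\eta}^{\eta}T\sigma(\omega)\,d\omega\le\pi T\sigma_\eta\le C\eta^{1/5}.
$$

In the thermodynamic limit the dc conductivity vanishes, and any power law $\sigma(\omega)\sim\omega^a$ must have $a\ge1/5$. For $|\beta|<1$ the same bound holds in the window $\epsilon^{5/4}\le\eta\le1$.

*Choice of $\eta$.* Theorem 1 covers the order of limits $L\to\infty$ followed by $\eta\to0$, and also widths as small as $2L^{-5/2}$. It does not cover a width below the many body level spacing, which is the finite size prescription of Ref. [9].

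### B. d.c. conductivity

To study the size dependence at zero frequency, we attach reservoirs to an open chain through arbitrary Lindblad operators on sites $1$ and $L$. Let $I_L$ be the current in any stationary state. Under a fixed bias, Fick's law requires $LI_L$ to approach a nonzero constant.

**Theorem 2.** *For $|\beta|\le1$ we have $|I_L|\le C(L^{-2}+\epsilon)$. For $|\beta|>1$ we have $|I_L|\le C/L$, and $\liminf_{L\to\infty}L|I_L|=0$ for almost every $\phi$.*

*Proof.* The reservoirs do not act on $K_b$ for $2\le b\le L-2$. The stationary expectation of Eq. (4) therefore gives

$$
|I_L|\le(2+|V|)/|\delta_b| .
$$

The two upper bounds follow from Lemma 1 with $\ell=\lfloor\min(L-3,\ell_*)\rfloor$, or from $|I_L|\le1$ if $\ell<\ell_0$.

Kim's theorem [18] states that, for irrational $\alpha$ and almost every real $s$, $\liminf_j j\,{\rm dist}(j\alpha-s,\mathbb Z)=0$. Since $\delta_j$ has a pole at $\theta_j=\theta_*$, for almost every $\phi$ there is a subsequence along which $|\delta_j|/j\to\infty$. Take $L=j+2$. ∎

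Thus Fick's law fails for all $|\beta|\ge1$. At $|\beta|=1$, the dc conductivity measured by $LI_L$ decays at least as fast as $1/L$.

## III. Energy resolved transport

Ref. [9] separates the spectrum into localized, non-ergodic extended and thermal regions. The next bound is an operator inequality, so it holds in each region separately. On an isolated open chain, let $N_{>x}=\sum_{j>x}n_j$. The charge transferred across bond $x$ is

$$
Q_x(\tau)=N_{>x}(\tau)-N_{>x}=\int_0^\tau J_x(s)\,ds .
$$

**Theorem 3.** *For all $x$, $L$ and $\tau\ge1$,*

$$
\|Q_x(\tau)\|\le\begin{cases}C(\tau^{1/3}+\epsilon\tau),&|\beta|\le1,\\ C\tau^{1/2},&|\beta|>1.\end{cases}
$$

*Proof.* Let $\ell_0\le\ell\le\ell_*$, and choose a barrier $b$ among the $\ell$ bonds to the right of $x$. Integrating Eq. (4) gives

$$
\|Q_b(\tau)\|\le\frac{2+(2+|V|)\tau}{|\delta_b|}.
$$

The difference $Q_x-Q_b$ is the change of the particle number on at most $\ell$ sites, so its norm is at most $\ell$. Hence $\|Q_x\|\le C(\ell+\tau\ell^{-p})$.

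This remains true if the chain ends within $\ell$ sites of $x$, since then $\|Q_x\|\le\ell$. It also holds for $\ell<\ell_0$, since $\|Q_x\|\le\tau$. Take $\ell=\lfloor\min(\tau^{1/(p+1)},\ell_*)\rfloor$. ∎

A density step in a diffusive system transfers a charge proportional to $\tau^{1/2}$. At $|\beta|=1$ no initial state can do so, whatever its energy density.

## IV. Golden rule and sub-diffusion for all $|\beta|\ge1$

So far we have allowed a barrier of height $|\delta|$ to leak at a rate $1/|\delta|$. Fermi's golden rule suggests the much smaller rate $1/\delta^2$, unless the two sides are resonant. We now prove that the smaller rate holds at all times, on average over a small potential step across the barrier.

Given an observable and a unitary $U$, start in the maximally mixed state, measure the observable, apply $U$, and measure again. We call the difference of the two outcomes the *transfer*. If $\Pi_i$ are the spectral projectors, the outcomes $(i,j)$ have probability ${\rm Tr}(\Pi_jU\Pi_iU^\dagger)/Z$. For $N_{>x}$ and $U=e^{-i\tau H}$, the mean square transfer equals $\langle Q_x(\tau)^2\rangle$. This grows as $\tau^{1/2}$ in a diffusive system.

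**Lemma 3.** *Let $H,N,\tilde N$ be Hermitian matrices, with $N$ and $\tilde N$ unitarily equivalent and of integer spectrum. Suppose that*

$$
\|N-\tilde N\|,\quad\|[N,\tilde N]\|,\quad\|[H,\tilde N]\|\ \le\ g,\qquad 0<10g\le\lambda\le1 .
$$

*Let $\tilde q$ be the transfer of $\tilde N$ under $e^{-i\tau(H+\xi N)}$, and let $\mathsf E_\xi$ denote its expectation. Then for every $\tau\ge0$,*

$$
\frac1{2\lambda}\int_{-\lambda}^{\lambda}\mathsf E_\xi|\tilde q|\,d\xi\le\frac{50\pi g^2\tau}{\lambda}.
$$

The proof is in the Appendix. It follows Denisov's use of principal minors as analytic functions of a coupling constant [19], which concerns $N=\tilde N$. We need $N\ne\tilde N$, because the bare hopping across a barrier is not small and only a dressed charge is nearly conserved.

Fix $|\beta|\ge1$, a bond $x$ and $0<\lambda\le1$. Let $k_0\ge1$ satisfy $2^{k_0}\ge\ell_0$. For each $k\ge k_0$, Lemma 1 provides a bond $b_k$ with

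$$
x+2^k\le b_k<x+2^{k+1},\qquad|\delta_{b_k}|\ge c\,2^{pk}.
$$

Add to $H$ the perturbation

$$
\sum_{k\ge k_0}\xi_kN_{>b_k}, \tag{9}
$$

where the $\xi_k$ are independent and uniform on $[-\lambda/k^2,\lambda/k^2]$. The added potential has total variation less than $2\lambda$ along the whole chain. An overline denotes the average over the $\xi_k$.

**Theorem 4.** *For $\tau\ge2$, uniformly in $L$ and $\nu$, the isolated open chain with the perturbation (9) satisfies*

$$
\overline{\langle Q_x(\tau)^2\rangle}\le C_\lambda(\ln\tau)^3\times\begin{cases}\tau^{2/9},&|\beta|=1,\\ \tau^{2/5},&|\beta|>1.\end{cases}
$$

*Proof.* Fix $k$, and suppose first that $b=b_k<L$. Absorb all steps except the $k$th into $H$. This leaves $\delta_b$ unchanged.

*Dressed charge.* Let $H_b=h_bn_b+h_{b+1}n_{b+1}-K_b$, where the $h_j$ include the absorbed steps. It is diagonalized by a rotation $W$ of the modes $b,b+1$ through the angle $\vartheta=\frac12\arctan(2/|\delta_b|)$. Put

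$$
N=N_{>b},\qquad\tilde N=WNW^\dagger,\qquad D=N-\tilde N .
$$

The operator $D$ is quadratic in these two modes, with one-body eigenvalues $\pm\sin\vartheta$. Hence $\|D\|\le1/|\delta_b|$ and $\|[N,\tilde N]\|\le2/|\delta_b|$.

Since $\tilde N$ commutes with $H_b$, and $N$ commutes with $H-H_b$, we have

$$
[H,\tilde N]=-[H-H_b,D].
$$

Only two hopping terms and three interaction terms of $H-H_b$ touch the sites $b,b+1$. Lemma 3 therefore applies with $g=(4+6|V|)/|\delta_b|\le C2^{-pk}$ and averaging width $\lambda/k^2$, once $k$ exceeds some $k_1(\lambda)$. It gives

$$
\overline{\mathsf E|\tilde q|}\le C_\lambda\,k^2\,2^{-2pk}\,\tau. \tag{10}
$$

*Tail of the transfer.* The rotation $W$ commutes with $N_{>x}$. Thus

$$
N_{>x}=\tilde N+M,\qquad M=W(n_{x+1}+\dots+n_b)W^\dagger,
$$

and $M$ commutes with $\tilde N$. Measure both operators at both times. Outcome probabilities are additive in the projectors, so the joint measurement has the correct marginals. The transfer of $N_{>x}$ is

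$$
q=\tilde q+M_\tau-M_0 .
$$

Each of the outcomes $M_0,M_\tau$ is distributed as the particle number on $m=b-x<2^{k+1}$ given sites in the maximally mixed state. By Hoeffding's inequality for sampling without replacement [20], it deviates from $\nu m$ by more than $r$ with probability at most $2e^{-2r^2/m}$. Take $r_k=k2^{k/2}$. Markov's inequality and Eq. (10) give

$$
\overline{\mathsf P(|q|>3r_k)}\le C_\lambda\,k\,\tau\,2^{-(2p+1/2)k}+4e^{-k^2}. \tag{11}
$$

If $b_k\ge L$, then $N_{>x}$ itself counts fewer than $2^{k+1}$ sites, and Eq. (11) holds with the second term alone.

*Sum over scales.* Let $k_*$ be the least integer above $k_1$ with $2^{(2p+1/2)k_*}\ge\tau$. Then

$$
\overline{\mathsf Eq^2}\le9r_{k_*}^2+9\sum_{k\ge k_*}r_{k+1}^2\,\overline{\mathsf P(|q|>3r_k)}\le C_\lambda k_*^3\,2^{k_*}.
$$

Since $2^{k_*}\le C_\lambda\tau^{2/(4p+1)}$, the theorem follows. ∎

*Keeping the potential quasi-periodic.* The same bound holds for a perturbation that is exactly quasi-periodic. Choose continuous functions $u_k$ from the circle to $[0,1]$ such that, for $|j-x|\le2^{10k}$, the value $u_k(\theta_j)$ is $1$ when $j>b_k$ and $0$ otherwise. This prescribes finitely many values at distinct points. The function $u=\sum_k\xi_ku_k$ is continuous and $|u|<2\lambda$. Use the potential $h_j+u(\theta_j)$.

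The Lieb–Robinson velocity does not depend on on-site terms [21]. Removing the sites farther than $\tau^2$ from $x$ therefore changes $Q_x(\tau)$ by at most a constant in norm. On the remaining sites, the state is a mixture of maximally mixed states of fixed particle number. Every term with $k\ge k_*$ is an exact step there, because $2^{10k_*}\ge\tau^2$. The other terms change each $\delta_j$ by less than $2\lambda$. The proof above uses only $k\ge k_*$, so it applies after increasing $k_1$.

## V. Exact exponents with dephasing

Dephasing allows us to bound the conductivity from below as well. We return to the ring and to the unperturbed potential of Eq. (1).

**Theorem 5.** *Fix $\gamma>0$ and $0<\nu<1$, and let the constants depend on them. For $0<\eta\le1$,*

$$
c\,f(\eta)\le\liminf_{L\to\infty}T\sigma_\eta\le\limsup_{L\to\infty}T\sigma_\eta\le C f(\eta),
$$

*where*

$$
f(\eta)=\begin{cases}\eta^{3/5}+(1-|\beta|)^{3/2},&|\beta|\le1,\\ \eta^{1/3},&|\beta|>1.\end{cases}
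$$

*Proof.* The upper bound is Eq. (8) with $\ell=\lfloor\min(\eta^{-1/(2p+1)},\ell_*)\rfloor$.

For the lower bound, use Lemma 2 with $Y=\sum_jy_jJ_j$. The $J_j$ are mutually orthogonal, and $\|J_j\|_2^2=2\nu(1-\nu)L/(L-1)$. By Eq. (5),

$$
\mathcal AY=2\sum_j(y_j-y_{j-1})(n_j-\nu)+\sum_jy_j(B_j'-\delta_jK_j).
$$

The first sum is diagonal and the second consists of hop operators. With $[\,\cdot\,]$ denoting the average over $j$, Eq. (6) gives

$$
T\sigma_\eta\ge\frac{c\,[y_j]^2}{\eta^{-1}[(y_j-y_{j-1})^2]+[y_j^2(1+\delta_j^2)]}. \tag{12}
$$

Let $\ell=\eta^{-1/(2p+1)}$. Call a bond bad if one of its sites has $d_j<1/(8\ell)$. By equidistribution of the $\theta_j$, there are at most $L/(4\ell)$ bad bonds for large $L$. Set

$$
y_j=\min\big(1,\ {\rm dist}(j,\text{bad bonds})/\ell\big).
$$

Each bad bond lowers at most $3\ell$ of the $y_j$ below one, so $[y_j]\ge1/4$. Also $|y_j-y_{j-1}|\le1/\ell$. Lemma 1 and equidistribution give

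$$
\limsup_{L\to\infty}\,[y_j^2\delta_j^2]\le C\int_{1/(8\ell)}^\infty s^{-2p}\,ds\le C\ell^{2p-1}.
$$

The denominator in Eq. (12) is thus at most $C\ell^{2p-1}$ for large $L$. This yields the lower bound $c\,\eta^{(2p-1)/(2p+1)}$.

If $\epsilon>0$, we may also take $y_j=1$. Then

$$
\limsup_{L\to\infty}\,[\delta_j^2]\le C\int_0^\infty(s^2+\epsilon)^{-2}\,ds\le C\epsilon^{-3/2},
$$

which yields the lower bound $c\,\epsilon^{3/2}$. The larger of the two bounds is at least half their sum. ∎

The chain is therefore diffusive for $|\beta|<1$, with a dc conductivity of order $(1-|\beta|)^{3/2}$. It has $z=5$ at $|\beta|=1$ and $z=3$ for $|\beta|>1$. These are the values found for a single particle in Ref. [11]. Theorem 5 proves them at finite density, for every interaction strength and every $\gamma>0$.

## VI. Discussion and Conclusions

We have shown that an isolated, interacting, quasi-periodic chain can have a vanishing dc conductivity, with a power law bound in the thermodynamic limit. At $|\beta|=1$ this holds for the Hamiltonian of Ref. [9] without modification. For all $|\beta|\ge1$, Fick's law fails, and an arbitrarily small generic perturbation makes the transferred charge grow with a sub-diffusive exponent. With dephasing, the transition from diffusion to sub-diffusion lies exactly at $|\beta|=1$.

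The proofs assume nothing about level statistics, entanglement or a non-ergodic extended phase. The rotation $\theta_j$ brings every stretch of $\ell$ sites close to a pole, and so creates a barrier of height $\ell^p$. These barriers play the role of Griffiths regions, although they are deterministic.

Three limitations should be kept in mind.

1. The bounds for the isolated chain are one-sided. They do not exclude slower transport or localization, and we do not expect their exponents to be optimal.
2. For the isolated chain with $|\beta|>1$, the sub-diffusive exponent is proved only on average over the perturbation. It concerns the charge crossing a given bond, and not the bulk conductivity.
3. For fixed $|\beta|<1$, Theorem 1 gives sub-diffusive behavior only down to $\eta\sim(1-|\beta|)^{5/4}$. Theorem 5 shows that any sub-diffusion surviving to zero frequency there would be destroyed by arbitrarily weak dephasing. Whether it survives in the strictly isolated chain is open.

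## Appendix: Proof of the golden rule inequality

Here $Z$ is the dimension of the space, $\|\cdot\|_{\rm HS}$ is the unnormalized Hilbert–Schmidt norm, and $D=N-\tilde N$. Let $m$ run over the integers with $m_-\le m<m_+$, where $m_\pm$ are the extreme eigenvalues of $\tilde N$. Let $P=P_m$ project onto $\tilde N\le m$. Block indices $1$ and $2$ refer to $P$ and $1-P$. With $U=e^{-i\tau(H+\xi N)}$, define the entire functions

$$
a_m(\xi)=e^{i\tau\xi\,{\rm Tr}P\tilde N}\det U_{11}.
$$

*Step 1: the minors control the transfer.* For real $\xi$, let $s_i\le1$ be the singular values of $U_{11}$. By unitarity, the probability of crossing the cut between $m$ and $m+1$ is $Z^{-1}\sum_i(1-s_i^2)$ in each direction. The number of cuts crossed is $|\tilde q|$. Since $1-s^2\le-2\ln s$,

$$
\mathsf E_\xi|\tilde q|\le-\frac4Z\sum_m\ln|a_m(\xi)|. \tag{A1}
$$

*Step 2: analyticity.* Let ${\rm Im}\,\xi=-y\le0$ and $d={\rm Tr}P$. The minor $\det U_{11}$ is a diagonal matrix element of the $d$th exterior power of $U$. The Hermitian part of the generator of that exterior power is at most $-y$ times the sum of the $d$ lowest eigenvalues of $N$. This sum equals ${\rm Tr}P\tilde N$, by unitary equivalence. Hence $|a_m|\le1$ in the closed lower half plane.

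For a bounded analytic function, $\ln|a_m(-i\lambda)|$ is at most the Poisson integral of the boundary values of $\ln|a_m|$. The Poisson kernel is at least $1/(2\pi\lambda)$ on $[-\lambda,\lambda]$, and $\ln|a_m|\le0$. Therefore

$$
\frac1{2\lambda}\int_{-\lambda}^{\lambda}\big(-\ln|a_m(\xi)|\big)\,d\xi\le-\pi\ln|a_m(-i\lambda)|. \tag{A2}
$$

*Step 3: the off-diagonal blocks.* At $\xi=-i\lambda$ the evolution is $U(s)=e^{sG}$, with

$$
G=-iH-\lambda\tilde N-\lambda D,\qquad\|[\tilde N,G]\|\le2g .
$$

The spectra of the two blocks of $\tilde N$ are separated by at least one, so

$$
G_{21}=\int_0^\infty e^{-s\tilde N_{22}}[\tilde N,G]_{21}\,e^{s\tilde N_{11}}\,ds .
$$

This gives $\|G_{21}\|\le2g$, and likewise $\|G_{12}\|\le2g$. A matrix element between eigenvalues $i$ and $j$ of $\tilde N$ crosses $|i-j|\le(i-j)^2$ cuts. Hence

$$
\sum_m\big(\|G_{12}\|_{\rm HS}^2+\|G_{21}\|_{\rm HS}^2\big)\le\|[\tilde N,G]\|_{\rm HS}^2\le4g^2Z. \tag{A3}
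$$

*Step 4: a Riccati equation.* As long as $U_{11}$ is invertible, $\Phi=U_{21}U_{11}^{-1}$ satisfies $\Phi(0)=0$ and

$$
\dot U_{11}=(G_{11}+G_{12}\Phi)U_{11},\qquad
\dot\Phi=G_{22}\Phi-\Phi G_{11}+G_{21}-\Phi G_{12}\Phi .
$$

The Hermitian parts of the diagonal blocks give

$$
\|e^{sG_{22}}\|\le e^{-s\lambda(m+1-g)},\qquad\|e^{-sG_{11}}\|\le e^{s\lambda(m+g)}.
$$

The linear part of the equation for $\Phi$ thus contracts both the operator norm and the Hilbert–Schmidt norm, at a rate of at least $\lambda(1-2g)\ge\lambda/2$. While $\|\Phi\|\le1$, Duhamel's formula gives

$$
\|\Phi\|\le\frac{8g}\lambda\le\frac45,\qquad
\|\Phi\|_{\rm HS}\le\frac2\lambda\big(\|G_{12}\|_{\rm HS}+\|G_{21}\|_{\rm HS}\big).
$$

By continuity these bounds hold for all $s\ge0$. The block $U_{11}$ stays invertible, because it solves a linear equation with bounded coefficients.

*Step 5: summation.* Liouville's formula for $\det U_{11}$ gives

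$$
\begin{aligned}
-\ln|a_m(-i\lambda)|&=\lambda\tau\,{\rm Tr}P_mD-\int_0^\tau{\rm Re\,Tr}(G_{12}\Phi)\,ds\\
&\le\lambda\tau\,{\rm Tr}P_mD+\frac{3\tau}\lambda\big(\|G_{12}\|_{\rm HS}^2+\|G_{21}\|_{\rm HS}^2\big).
\end{aligned}
$$

The first term appears to be of first order in $g$, but its sum over $m$ is of second order. Indeed, $\sum_mP_m=m_+-\tilde N$. Unitary equivalence gives ${\rm Tr}D=0$ and ${\rm Tr}(\tilde N+D)^2={\rm Tr}\tilde N^2$. It follows that

$$
\sum_m{\rm Tr}P_mD=-{\rm Tr}\tilde ND=\tfrac12{\rm Tr}D^2\le\tfrac12g^2Z .
$$

Together with Eq. (A3) and $\lambda\le1$, this yields

$$
-\sum_m\ln|a_m(-i\lambda)|\le Z\tau g^2\Big(\frac\lambda2+\frac{12}\lambda\Big)\le\frac{25\,Z\tau g^2}{2\lambda}.
$$

Inserting this into Eqs. (A1) and (A2) proves Lemma 3. ∎
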